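\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\eul}{eul}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PSL}{\mathrm{PSL}}
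\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\HE}{\Gamma_{\mathrm{HE}}}
\newcommand{\EL}{\Gamma_{\mathrm{E}}}

\begin{document}
\title[Selberg type zeta functions for irreducible lattices]
{Selberg type zeta functions for irreducible lattices in groups with a factor of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon obtained the meromorphic continuation, the divisor and the functional equation of a Selberg type zeta function for the Hilbert modular group of a real quadratic field of class number one. We obtain all three for every irreducible lattice in a product $G_0\times H$, where $G_0$ has real rank one and $H$ is semisimple. Cusps, torsion and unitary twists are allowed. The cusps contribute only a finite product of hyperbolic sines, and contribute nothing unless $H$ is simple. For Hilbert modular groups of any degree, class number and level, we compute every factor. We also split the zeta function into pieces, each with its own functional equation, whose non-trivial zeros come from a single space of Hilbert Maass forms.
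\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Selberg \cite{Se} attached to a cofinite Fuchsian group the product $\prod_p\prod_{l\ge0}(1-N(p)^{-s-l})$ over its primitive hyperbolic conjugacy classes. He established three facts about it.
\begin{enumerate}
\item It is meromorphic on $\C$.
\item Its zeros and poles can be read off from spectral data.
\item Its values at $s$ and $1-s$ are related by a known factor.
\end{enumerate}
Other spaces of rank one were treated by Gangolli \cite{Ga} and Gangolli--Warner \cite{GW}. For compact spaces of higher rank there are the theories of Moscovici--Stanton \cite{MS} and Deitmar \cite{D}, and Selberg's own zeta function for products of hyperbolic planes, described by Kelmer--Sarnak \cite{KS}.

The first noncompact example of higher rank is due to Gon \cite{G1}. He proved (1)--(3) for a product over the hyperbolic-elliptic classes of $\PSL(2,\mathcal O_F)$, where $F$ is real quadratic of class number one, and later expressed it by regularized determinants \cite{G2}. Kelmer \cite{Ke} counted the same classes in cocompact lattices and in Hilbert modular groups of degree at least three, using Selberg's hybrid trace formula. Here we prove (1)--(3) for all irreducible lattices in products with a factor of rank one.

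We now fix the setting. Let $G=G_0\times H$ be a connected linear semisimple group without compact factors, with $G_0$ of real rank one and $H\ne1$. Let $\Gamma\subset G$ be an irreducible lattice. Write $K=K_0\times K_H$ for a maximal compact subgroup and $X=X_0\times X_H$ for $G/K$, with a fixed invariant metric. Let $P_0=M_0A_0N_0$ be a minimal parabolic subgroup of $G_0$ and $w$ the non-trivial Weyl element. We parametrize $A_0=\{a_u\}$ by arc length, so that $\det(\Ad a_u|\fn_0)=e^{2\rho u}$ with $\rho>0$.

An element $\gamma=(\gamma_0,\gamma_H)\in\Gamma$ is \emph{hyperbolic-elliptic} if $\gamma_0$ is conjugate to $m_\gamma a_{\ell(\gamma)}$ with $m_\gamma\in M_0$ and $\ell(\gamma)>0$, and $\gamma_H$ is conjugate to some $k_\gamma\in K_H$. Let $\HE$ be the set of conjugacy classes of such elements. Let $\EL$ be the set of classes of finite order, the identity included. For $k\in K_H$, let $\eul(k)$ be the ratio of the Euler form of the fixed set $X_H^k$ to its volume form; it is $1$ if $X_H^k$ is a point. For a class in $\HE\cup\EL$ put
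\[
\Eul(\gamma):=\eul(k_\gamma)\vol(\Gamma_\gamma\backslash G_\gamma).
\]
The Haar measure on the centralizer $G_\gamma$ induces the Riemannian measure on the set $X^\gamma$ of minimal displacement, the compact stabilizers having mass one.

\begin{definition}[Selberg type zeta function]\label{def:Z}
Let $\sigma$, $\tau$ and $(\chi,V)$ be finite-dimensional representations of $M_0$, $K_H$ and $\Gamma$. For large $\RE(s)$, define
\[
Z(s;\sigma):=\exp\Bigl(-\sum_{[\gamma]\in\HE}\frac{\Eul(\gamma)}{\ell(\gamma)}\,
\frac{\tr\chi(\gamma)\,\tr\sigma(m_\gamma)\,\tr\tau(k_\gamma)}
{\det(1-\Ad(m_\gamma a_{\ell(\gamma)})|\bar\fn_0)}\,e^{-s\ell(\gamma)}\Bigr).
\]
\end{definition}

For neat cocompact $\Gamma$ this is Deitmar's function for the parabolic subgroup $P_0\times H$. Gon's $Z_K(s;m)$ is the reciprocal of a special case. If $H$ has no compact Cartan subgroup, every $\eul(k)$ vanishes and $Z=1$. \emph{We therefore assume that $H$ has a compact Cartan subgroup.}

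\begin{theorem}[Theorems \ref{th:cont} and \ref{th:all}]\label{th:A}
For all $\Gamma$, $\sigma$, $\tau$ and $\chi$, the function $Z(s;\sigma)$ extends meromorphically to $\C$.
\end{theorem}

No power of $Z$ has to be taken, and $\chi$ need not be unitary. The theorem applies, for instance, to $\mathrm{SL}(2,\mathcal O_F)$ whenever $F$ has at least two infinite places and at most one of them is complex. It also applies to $\mathrm{SU}(n,1)$ over the integers of any CM field of degree at least four.

Until Section \ref{sec:ruelle}, we take $\chi$ unitary and $\sigma$, $\tau$ irreducible. Let $\pi_{\sigma,\lambda}$ be the normalized principal series of $G_0$, and $\sigma^*$ the dual of $\sigma$. Let $m(\cdot)$ denote multiplicity in the discrete part of $L^2(\Gamma\backslash G,\chi)$, and $\fp$ the tangent space of $X_H$ at the base point.

\begin{theorem}[Proposition \ref{prop:B} and Theorem \ref{th:cont}]\label{th:B}
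There is a finite product $Z_{\rm cus}(s;\sigma)$ of factors $\sinh\bigl(\ell_*(s-\rho+c-i\nu)/2\bigr)^{\pm1}$, with $\ell_*,c>0$ and $\nu\in\R$, such that $Z^*:=Z/Z_{\rm cus}$ has the following properties.
\begin{enumerate}
\item Its zeros and poles lie on $(\rho+i\R)\cup(-\infty,2\rho]$. Their orders are given by \eqref{eq:order}.
\item For real $r\neq0$, its order at $\rho+ir$ is
\[
\sum_{\pi'\in\hat H}m(\pi_{\sigma^*,ir}\otimes\pi')\sum_j(-1)^j\dim\bigl(\pi'\otimes{\textstyle\bigwedge^j}\fp\otimes\tau\bigr)^{K_H}.
\]
\item $Z^*=Z$, unless $\Gamma$ has cusps and $H$ is simple.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{th:fe}]\label{th:C}
For a constant $C\ne0$, which is $\pm1$ if $w\sigma\cong\sigma$,
\[
Z^*(s;\sigma)=C\,Z^*(2\rho-s;w\sigma)\exp\Bigl(-\int_0^{s-\rho}\Phi(\sigma^*,\lambda)\,d\lambda\Bigr).
\]
Here $\Phi$ is the finite sum \eqref{eq:Phi} over $\EL$. For torsion-free $\Gamma$ it is a multiple of the Plancherel density of $G_0$.
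\end{theorem}

Thus $Z^*$ behaves as if $\Gamma$ were cocompact. In contrast with rank one, no scattering determinant appears. For products of hyperbolic planes we prove more.

\begin{theorem}[Theorem \ref{th:hilbert}]\label{th:D}
Let $\Gamma$ be an irreducible lattice in $\PSL(2,\R)^{n+1}$, $n\ge1$. Then $Z$ is a product of $2^n$ meromorphic functions $\cZ(s;\ba)^{\pm1}$, with $\ba\in(\Z\setminus0)^n$. Each has an explicit completion satisfying
\[
\hat\cZ(s;\ba)=\hat\cZ(1-s;\ba).
\]
Away from $s=0,1$ this completion is holomorphic. Its zeros there are the points $s$ for which $s(1-s)$ is an eigenvalue of the first Laplacian on the space $\mathcal M_\ba$ of forms of weight $(0,2\ba)$ that are holomorphic or antiholomorphic in the last $n$ variables.
\end{theorem}

Gon computes the full trace formula for each weight and then takes differences. We replace the differences by the supertrace of a Dirac heat kernel on $X_H$ and let the time tend to zero. No weighted orbital integral then has to be computed. On the spectral side, the Dirac operator forces the superdeterminant of the scattering operator to be a rational function (Proposition \ref{prop:B}). This extends Gon's observation that $\varphi_{(0,m)}/\varphi_{(0,m-2)}$ is rational, and it is the reason why the residues of $Z'/Z$ are integers.

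Several ingredients come from elsewhere. Index kernels in the trace formula go back to Barbasch--Moscovici \cite{BM}; see also M\"uller \cite{Mu1} and Arthur \cite{A3}. Part (3) of Theorem \ref{th:B} reflects the principle behind Arthur's simple trace formula \cite{A2}. Lemma \ref{lem:cusp} is a global counterpart of the vanishing theorem of Chenevier--Renard \cite{CR}. Test functions supported on hyperbolic elements, and the description of the divisor by $\fn$-homology, are due to Juhl \cite{Ju} and Deitmar \cite{D}.

Our method needs the factor of rank one, so it does not reach $\mathrm{SL}(3,\Z)$. We also do not exclude the finitely many exceptional real zeros. For Hilbert modular groups that would be a case of Selberg's eigenvalue conjecture.

\section{The Selberg trace formula with a Dirac operator on the second factor}

\subsection{The lattice and its cusps}
By Margulis \cite{Ma}, $\Gamma$ is arithmetic. Hence the eigenvalues of $\Ad\gamma$ are among the roots of a monic integral polynomial of bounded degree, whose other roots have modulus one. Moreover, $\gamma$ is semisimple as soon as $\gamma_0$ is.

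Suppose that $\Gamma$ is not cocompact. It then comes from an isotropic absolutely simple group over a number field $F$, whose infinite places correspond to the simple factors of $G$. Its $F$-rank is one, because $G_0$ has rank one. By superrigidity, $\chi$ has finite image.

Let $P_1,\dots,P_\kappa$ represent the $\Gamma$-classes of proper rational parabolic subgroups. Each is $K$-conjugate to one group $P=LN=P_0\times P_H$, with Levi factor $L=M_0A_0\times L_H$ stable under the Cartan involution. The group $P_H$ is proper in every simple factor of $H$. We use these conjugations to transport objects between $P$ and $P_j$.

Let $h:P\to\R$ be the multiple of $\log|\det\Ad|_\fn|$ with $h(a_u)=u$, and extend it by $h(pk)=h(p)$. The gradients of $h|_L$ and $h|_{L_H}$ generate one-parameter central subgroups $A\subset L$ and $A_H\subset L_H$. They expand $\fn$ and $\fn_H$ respectively. The Weyl element extends to an element $w\in K$ that normalizes $L$ and changes the sign of $h|_L$.

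Reduction theory in rational rank one \cite{A1,OW} gives the following facts.
\begin{itemize}
\item $\Gamma_j:=\Gamma\cap P_j$ is a cocompact lattice in $P_j\cap\ker h_j$, and its unipotent elements lie in $N_j$.
\item Each unipotent $\gamma\neq1$ lies in exactly one proper rational parabolic subgroup.
\item For large $T$, the space $\Gamma\backslash G$ is the disjoint union of the cusps $\Gamma_j\backslash\{h_j>T\}$ and a compact set $Y_T$.
\item $h_j(x)+h_j(\gamma x)$ is bounded above for $\gamma\notin\Gamma_j$. So such a $\gamma$ moves a point of large height $h_j(x)$ by $\gg h_j(x)$.
\end{itemize}
For cocompact $\Gamma$ we put $Y_T=\Gamma\backslash G$ and omit everything that refers to cusps.

\begin{lemma}\label{lem:classes}
Let $R\ge1$.
\begin{enumerate}
\item There are $\delta>0$ and an integer $q\geq1$ with the following property. If $\gamma\in\Gamma$ moves some point by at most $R$ in $X_0$ and at most $\delta$ in $X_H$, then $\gamma$ is hyperbolic-elliptic or $\gamma^q$ is unipotent.
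\item No hyperbolic-elliptic element lies in a group $\Gamma_j$. The classes in $\HE$ with $\ell(\gamma)\le R$ are finite in number, their centralizers are cocompact, and $\sum_{\ell(\gamma)\le R}|\Eul(\gamma)|\le e^{O(R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalues of $\Ad\gamma$ are bounded, so by integrality they lie in a finite set. Those of $\Ad\gamma_H$ have modulus $e^{O(\delta)}$, and so modulus one if $\delta$ is small. If $\gamma_0$ has positive translation length, it is semisimple. Then $\gamma_H$ is semisimple, and therefore elliptic. Otherwise, Kronecker's theorem shows that all the eigenvalues are roots of unity of bounded order.

(2) A hyperbolic-elliptic $\gamma\in\Gamma_j$ would have $|h_j(\gamma)|=\ell(\gamma)\neq0$, which is impossible. So a point moved at most $R+2$ by a hyperbolic-elliptic element has height $O(R)$ in every cusp. It therefore lies within $O(R)$ of the $\Gamma$-orbit of the base point. This gives finiteness and cocompactness. It also shows that at most $e^{O(R)}$ hyperbolic-elliptic elements move any given point by at most $R+2$.

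Integrate this count over $\Gamma\backslash X$ and unfold. A class with $\ell(\gamma)\le R$ contributes at least the volume, modulo $\Gamma_\gamma$, of the tube of radius one about $X^\gamma$. This is $\gg\vol(\Gamma_\gamma\backslash G_\gamma)\gg|\Eul(\gamma)|$.
\end{proof}

In particular, the series in Definition \ref{def:Z} converges for large $\RE(s)$.

\subsection{Preliminaries on Dirac operators}
Let $d=\dim X_H$, which is even. Let $E=E^+\oplus E^-$ be a finite-dimensional unitary $K_H$-module with an equivariant odd Clifford action of $\fp$, and let $D$ be its Dirac operator. The main example is $E_\tau=\bigwedge\fp\otimes\tau$, graded by parity. For a Harish-Chandra module $\pi'$ of $H$, the operator $D$ acts on the finite-dimensional graded space $\pi'[E]:=(\pi'\otimes E)^{K_H}$. Put $\ind\pi':=\sdim\pi'[E]$. Here $\sdim$, $\str$ and $\sdet$ are the graded dimension, trace and determinant.

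We have $E=\bigoplus_\alpha E_\alpha$, where each $E_\alpha$ is, up to parity, the spin module tensored with an irreducible representation of a double cover of $K_H$. On $E_\alpha$, Parthasarathy's formula \cite{Pa} says that $D^2$ is a constant minus the Casimir operator. Suppose that $\pi'$ has an infinitesimal character and $\sdim\pi'[E_\alpha]\neq0$. Then $D^2=0$ on $\pi'[E_\alpha]$, and $D$ has non-zero cohomology there. By Huang--Pand\v zi\'c \cite{HP}, the infinitesimal character is then determined by $E_\alpha$. Let $\mathcal F$ be the finite set of infinitesimal characters that arise in this way.

Fix an even smooth $\psi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. For small $t>0$ put
\[
\delta:=\sqrt t\,\log(1/t),\qquad
\phi_t(x):=\frac1{\sqrt{4\pi t}}\int_\R\psi(u/\delta)\,e^{-u^2/4t}e^{iux}\,du .
\]
Then $|\phi_t|\le1$, and $\phi_t(x)-e^{-tx^2}=O_k(t^k(1+|x|)^{-k})$ for every $k$. The operator $\phi_t(D)$ is given by a kernel $p_t:H\to\mathrm{End}\,E$ with $p_t(kyk')=k\,p_t(y)\,k'$. This kernel differs from the heat kernel by $O(t^\infty)$, together with all its derivatives. By finite propagation speed, $p_t(y)=0$ unless $y$ moves the base point by at most $\delta$. Define
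\[
f_t:=\str p_t\in C_c^\infty(H).
\]
If $\pi'$ is unitary and admissible and $B$ commutes with $\pi'(K_H)$, then
\begin{equation}\label{eq:ms}
\tr\bigl(B\pi'(f_t)\bigr)=\str\bigl(B\phi_t(D)\,\big|\,\pi'[E]\bigr),\qquad
\tr\pi'(f_t)=\phi_t(0)\ind\pi'.
\end{equation}
The second identity holds because $D$ is an odd automorphism of each non-zero eigenspace of $D^2$.

Write $O_k$ for orbital integrals, with the measures fixed in the introduction. For $E=E_\tau$, the local equivariant index theorem \cite[Chapter 6]{BGV} gives
\begin{equation}\label{eq:local}
\lim_{t\to0}O_k(f_t)=\eul(k)\tr\tau(k)\qquad(k\in K_H).
\end{equation}
Indeed, the index density is the Euler form of $X_H^k$ times the equivariant Chern character of $\tau$, and the Euler form already has top degree. We also need a pointwise version of Patodi's cancellation \cite{Pat}.

\begin{lemma}\label{lem:point}
Let $E=E_\tau$, $k\in K_H$ and $d'=\dim X_H^k$. If $y\in H$ lies within $O(\delta)$ of $k$, then $f_t(y)\ll t^{-d/2}\delta^{d'}$.
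\end{lemma}

\begin{proof}
Let $\mathcal C_j\subset\mathrm{End}\,E$ be the span of the products of at most $2j$ exterior and interior multiplications, tensored with $\mathrm{End}\,\tau$. In the radial gauge, the connection form lies in $\mathcal C_1$ and the Weitzenb\"ock term lies in $\mathcal C_2$. So all coefficients of $D^2$ lie in $\mathcal C_2$. The transport equations for the heat kernel now give
\[
p_t(\exp Y)=(4\pi t)^{-d/2}e^{-|Y|^2/4t}\sum_{j<d/2}t^jU_j(Y)+O(1),\qquad U_j(Y)\in\mathcal C_{2j},
\]
for $Y\in\fp$ near $0$. Write $y=\exp(Y)k'$, so that $k'$ is within $O(\delta)$ of $k$.

Only the degree-preserving part of $U_j(Y)$ contributes to $\str(U_j(Y)k')$. That part is a polynomial of degree at most $2j$ in the derivations of $\bigwedge\fp$ induced by $\mathfrak{gl}(\fp)$. For $g\in\mathrm{GL}(\fp)$ we have $\str\bigwedge g=\det(1-g)$, which vanishes to order at least $d'$ at $g=\Ad k$. Differentiating at most $2j$ times gives $\str(U_j(Y)k')\ll\delta^{d'-2j}$. The lemma follows, since $t\le\delta^2$.
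\end{proof}

\subsection{Eisenstein series}
Let $E$ be arbitrary. We recall the theory of Langlands \cite{La} in rational rank one; see also \cite{A1,OW}. The representation
\[
U:=\bigoplus_jL^2\bigl(\Gamma_jN_jA_{H,j}\backslash P_j,\;V^{\Gamma\cap N_j}\bigr)
\]
of $L$ lives on compact quotients. It is therefore a discrete sum of irreducible representations
$\xi=\sigma_\xi\otimes e^{i\nu_\xi u}\otimes\xi_H$, with finite multiplicities $m_\xi$. Each $\xi_H$ is trivial on $A_H$. It is more usual to normalize $\xi$ to be trivial on $A$; the change only translates the variable $z$ below by an imaginary constant. Put
\[
I(\xi,z):=\pi_{\sigma_\xi,\,i\nu_\xi+z}\otimes I_H(\xi,z),\qquad
I_H(\xi,z):=\Ind_{P_H}^H(\xi_H\otimes e^{zh})^{\oplus m_\xi}.
\]
The constant terms of the Eisenstein series define meromorphic intertwining operators $M(\xi,z):I(\xi,z)\to I(w\xi,-z)$. They are unitary on $i\R$ and satisfy $M(w\xi,-z)M(\xi,z)=1$. In particular $m_{w\xi}=m_\xi$.

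The representation $\pi_{\sigma,ir}$ is irreducible for real $r\ne0$. By Schur's lemma and analytic continuation,
\begin{equation}\label{eq:factor}
M(\xi,z)=J(\sigma_\xi,i\nu_\xi+z)\otimes B(\xi,z).
\end{equation}
Here $J$ is the normalized Knapp--Stein operator of $G_0$ \cite[Chapter XIV]{Kn}. The operator $B(\xi,z):I_H(\xi,z)\to I_H(w\xi,-z)$ is a meromorphic intertwining operator, unitary on $i\R$.

\begin{proposition}\label{prop:B}
Suppose that $I_H(\xi,z)[E_\alpha]\neq0$. This space has graded dimension zero. There are $c=c_{\xi,\alpha}\ge0$ and an integer $\mu=\mu_{\xi,\alpha}$ such that, on this space,
\begin{equation}\label{eq:sdet}
D^2=\varkappa^2(c^2-z^2),\qquad
\sdet B(\xi,z)=\mathrm{const}\cdot\Bigl(\frac{z-c}{z+c}\Bigr)^{\mu},
\end{equation}
where $\varkappa>0$ is the length of the gradient of $h|_{L_H}$. Let $\Xi$ be the set of pairs $(\xi,\alpha)$ with $c\mu\ne0$.
\begin{enumerate}
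\item The map $\xi\mapsto w\xi$ preserves $\Xi$, $c$ and $\mu$.
\item If $H$ is not simple, then $\Xi$ is empty.
\item If $H$ is simple, then $(\xi_H,c)$ takes finitely many values on $\Xi$. There is $\ell_*>0$ such that the shift $\nu_\xi\mapsto\nu_\xi+2\pi/\ell_*$ preserves $\Xi$, $c$ and $\mu$. For each value of $\sigma_\xi$, this shift has finitely many orbits on $\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the compact picture the space does not depend on $z$, and $D=D_\xi(z)$ is affine in $z$. The Casimir operator acts by $\varkappa^2z^2$ plus a constant, because $\xi_H$ is trivial on $A_H$. This gives the formula for $D^2$, and $c^2\ge0$ because $D_\xi(0)$ is self-adjoint. For generic $z$ the odd operator $D$ is invertible, so the graded dimension is zero.

Let $D^+$ be the restriction of $D$ to the even part. Its determinant is a constant times $(z-c)^{d_+(\xi)}(z+c)^{d_-(\xi)}$. The sum $d_++d_-$ is the dimension of the even part, since the coefficient of $z$ in $D$ is invertible. The intertwining property reads $B^-D^+_\xi(z)=D^+_{w\xi}(-z)B^+$. Hence $\xi$ and $w\xi$ have the same $c$, and
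\[
\sdet B(\xi,z)=\det D^+_\xi(z)\big/\det D^+_{w\xi}(-z).
\]
This is \eqref{eq:sdet}, with $\mu=d_+(\xi)-d_-(w\xi)=d_+(w\xi)-d_-(\xi)$. Assertion (1) follows.

(2) Let $c>0$. Taking logarithmic derivatives of $\det D^\pm$ gives
\[
\str(D'D)=2\varkappa^2c\,(d_+-d_-),\qquad D':=dD/dz.
\]
If $H$ is locally a product of two groups, then our space is a multiple of a graded tensor product, and $D=D_1\hat\otimes1+1\hat\otimes D_2$. Each $D_j^2$ is a non-constant scalar function of $z$, so each tensor factor has graded dimension zero. Thus $\str(D'D)=0$. So $d_+=d_-$ for both $\xi$ and $w\xi$, and $\mu=0$.

(3) We use the Jantzen filtration. For $j\in\Z$, let $I^j\subset I_H(\xi,c)$ consist of the values $v(c)$ of the $K_H$-finite holomorphic germs $v(z)$ with $B(\xi,z)v(z)=O((z-c)^j)$. These are submodules. By the theory of elementary divisors,
\[
\mu=\sum_jj\,\sdim\,(I^j/I^{j+1})[E_\alpha].
\]
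So $\mu\ne0$ forces the infinitesimal character of $I_H(\xi,c)$ into $\mathcal F$. This leaves finitely many infinitesimal characters for $\xi_H\otimes e^{ch}$. Restriction to $A_H$ recovers $c$, and only finitely many $\xi_H$ have a given infinitesimal character.

As $H$ is simple, $F$ has two infinite places, and its unit group has rank one. The $A_0$-coordinate $u$ of an element $\gamma\in\Gamma_j$ is a fixed multiple of the logarithm of the absolute value of a unit. That unit is the determinant of $\Ad\gamma$ on the unipotent radical over $F$. So these coordinates lie in a group $\ell_*\Z$, and multiplication by $e^{2\pi iu/\ell_*}$ preserves $U$. Since $c$ and $\mu$ depend only on $\xi_H$, $m_\xi$ and $\alpha$, they are preserved too. The last assertion follows from the discreteness of the spectrum of $U$.
\end{proof}

Suppose that $w\xi\cong\xi$. Then $\nu_\xi=0$ and $w\sigma_\xi\cong\sigma_\xi$. Since $M(\xi,0)^2=1$, we may scale both factors in \eqref{eq:factor} to be involutions at $z=0$. Let $\pi_\xi^\pm\subset\pi_{\sigma_\xi,0}$ be the eigenspaces of $J$; one of them may be zero. Let $\beta_\xi\in\Z$ be the index of the $(+1)$-eigenspace of $B(\xi,0)$. The other eigenspace then has index $-\beta_\xi$. As before, $\beta_\xi\neq0$ leaves only finitely many $\xi_H$. For $\pi\in\hat G_0$ define the finite sum
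\begin{equation}\label{eq:N}
\cN(\pi):=\sum_{\pi'\in\hat H}m(\pi\otimes\pi')\ind\pi'
+\frac12\sum_{\xi\cong w\xi}\beta_\xi\bigl([\pi_\xi^+:\pi]-[\pi_\xi^-:\pi]\bigr).
\end{equation}

\subsection{The trace formula}
Write $\Theta_{\sigma,\lambda}$ for the character of $\pi_{\sigma,\lambda}$. For $f_0\in C_c^\infty(G_0)$ put
\begin{equation}\label{eq:S}
S(f_0):=\sum_{\pi\in\hat G_0}\cN(\pi)\tr\pi(f_0)
+\sum_{(\xi,\alpha)\in\Xi}\frac{\mu}{2\pi}\int_\R\frac{c}{r^2+c^2}\,\Theta_{\sigma_\xi,\,i\nu_\xi+ir}(f_0)\,dr .
\end{equation}
We use the trace class theorem of M\"uller and Ji \cite{Mu2,Ji}. It says that $C_c^\infty(G)$ acts by trace class operators on the discrete spectrum, and that for each $K$-type the eigenvalue counting function grows at most polynomially. The multiplicities $m_\xi$ also grow at most polynomially, and principal series traces decay rapidly. Together with Proposition \ref{prop:B}(3) and the bound $|\mu|\ll m_\xi$, this shows that \eqref{eq:S} converges absolutely.

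\begin{theorem}\label{th:trace}
Let $E=E_\tau$. For every $f_0\in C_c^\infty(G_0)$,
\[
\sum_{[\gamma]\in\HE\cup\EL}\Eul(\gamma)\tr\chi(\gamma)\tr\tau(k_\gamma)\,O_{\gamma_0}(f_0)=S(f_0).
\]
\end{theorem}

\section{Proof of the trace formula}

\subsection{The truncated trace}
Let $\cR$ be the representation of $G$ on $L^2(\Gamma\backslash G,\chi)$. Let $\Lambda^T$ be the orthogonal projection that removes the constant terms on the cusps $h_j>T$. We recall the standard properties of this truncation \cite{A1,OW}.

Let $f$ be supported in a fixed compact set. The kernel $\sum_\gamma\chi(\gamma)f(x^{-1}\gamma y)$ of $\cR(f)$ has uniform moderate growth, and it is supported at bounded distance from the diagonal. So the kernel minus its constant term decreases rapidly in each cusp, with bounds depending on a $C^k$-norm of $f$. Hence $\Lambda^T\cR(f)$ and $\cR(f)\Lambda^T$ are Hilbert--Schmidt. By the Dixmier--Malliavin factorization, $\Lambda^T\cR(f)\Lambda^T$ is of trace class. For some $k$ and all large $T$,
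\begin{equation}\label{eq:trunc}
\mathrm{Tr}^T(f):=\tr\bigl(\Lambda^T\cR(f)\Lambda^T\bigr)
=\int_{Y_T}\sum_{\gamma\in\Gamma}\tr\chi(\gamma)f(x^{-1}\gamma x)\,dx+O\bigl(\|f\|_{C^k}e^{-T}\bigr).
\end{equation}
From now on $f=f_0\otimes f_t$. We compute the limit of $\mathrm{Tr}^T(f)$ in two ways, as $t\to0$ with $T=\log^2(1/t)$. Since $\|f\|_{C^k}\le t^{-O(1)}$, the error term in \eqref{eq:trunc} tends to zero.

\subsection{Contribution of the conjugacy classes}
Let $E=E_\tau$. By Lemma \ref{lem:classes}(1), for small $t$ only three kinds of elements contribute to \eqref{eq:trunc}. They are the hyperbolic-elliptic elements, the elements with $\gamma^q=1$, and those for which $\gamma^q\neq1$ is unipotent.

\begin{lemma}\label{lem:cusp}
Fix a cusp, and write $P$, $N$, $h$, $\Gamma_P$ for $P_j$, $N_j$, $h_j$, $\Gamma_j$. As $t\to0$, both of the integrals
\[
\int_{\Gamma_P\backslash\{h>T\}}\sum_{\substack{\gamma\in\Gamma_P\\ \gamma^q=1}}|f(x^{-1}\gamma x)|\,dx,
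\qquad
\int_{\Gamma_P\backslash\{h\le T\}}\sum_{\substack{\gamma\in\Gamma_P\\ 1\ne\gamma^q\in N}}|f(x^{-1}\gamma x)|\,dx
\]
tend to zero.
\end{lemma}

\begin{proof}
Put $v=\gamma^q\in\Gamma\cap N$, and write the Jordan decomposition as $\gamma=\zeta v^{1/q}$. Then $\zeta$ has finite order. It lies in the group generated by $\Gamma_P$ and the $q$-th roots in $N$ of the elements of $\Gamma\cap N$. That group is a cocompact lattice in $P\cap\ker h$ and contains $\Gamma_P$ with finite index. So the elements $\zeta$ form finitely many $\Gamma_P$-classes. We fix one $\zeta$ and unfold, replacing $\Gamma_P$ by the centralizer $\Gamma_P^\zeta$. Then $v$ determines $\gamma$.

\emph{Reduction to the fixed set.} Call a distance \emph{small} if it is $O(1)$ in $X_0$ and $O(\delta)$ in $X_H$. Suppose that $f(x^{-1}\gamma x)\neq0$. Then $\gamma$ has small displacement at the point $xK$, and hence so has $v$. For $p\in P$, the displacement of $v$ at $pK$ is comparable in each factor to $|\log(p^{-1}vp)|$, as long as it is bounded. So $v^{1/q}$ has small displacement at $xK$, and hence so has $\zeta$.

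The centre of mass of the $\zeta$-orbit of $xK$ is fixed by $\zeta$. So $xK$ is at small distance from its projection $x'$ to $X^\zeta$, and $v$ and $v^{1/q}$ have small displacement at $x'$. It follows that the $H$-component of $x^{-1}\gamma x$ lies within $O(\delta)$ of an element of $K_H$ conjugate to $\zeta_H$. Lemma \ref{lem:point} gives $|f(x^{-1}\gamma x)|\ll t^{-d/2}\delta^{d'}$, where $d'=\dim X_H^\zeta$. The relevant part of each normal fibre of $X^\zeta$ has volume $O(\delta^{d-d'})$. Each of our integrals is therefore bounded by a constant times
\begin{equation}\label{eq:reduce}
\log^d(1/t)\int_{\Gamma_P^\zeta\backslash X^\zeta}\#\{v\in\Gamma\cap N^\zeta\text{ with small displacement at }x'\}\,dx'.
\end{equation}
For the first integral we restrict to $v=1$ and $h(x')>T-O(1)$. For the second we restrict to $v\ne1$ and $h(x')\le T+O(1)$.

\emph{The first integral.} After moving the base point, we may assume that $\zeta\in L\cap K$. Then $P^\zeta$ contains $A$ and $A_H$, and it acts transitively on $X^\zeta$. The group $\Gamma_P^\zeta$ is cocompact in $P^\zeta\cap\ker h$, so the latter is unimodular. Hence the modulus of $P^\zeta$ on $\fn^\zeta$ is $e^{\beta h}$ for some $\beta\ge0$. The image under $h$ of the measure on $\Gamma_P^\zeta\backslash X^\zeta$ is a multiple of $e^{-\beta h}dh$.

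We claim that $\beta>0$. Otherwise $\fn_H^\zeta=0$, and by the Cartan involution $\bar\fn_H^\zeta=0$. The Lie algebra of the centralizer of $\zeta_H$ then lies in that of $L_H$, and so commutes with $A_H$. But $\zeta_H$ lies in a maximal torus of the connected group $K_H$. This torus is a Cartan subgroup of $H$, so it does not commute with $A_H$. The claim follows. The first integral is thus $\ll\log^d(1/t)\,e^{-\beta T}$.

\emph{The second integral.} For a fixed bounded set $\mathcal B\subset N^\zeta$ and $p\in P^\zeta$, we have
\begin{equation}\label{eq:count}
\#\{1\ne v\in\Gamma\cap N^\zeta:p^{-1}vp\in\mathcal B\}\ll e^{\beta h(p)},
\end{equation}
and the count is zero if $h(p)$ is below some constant. To see this, use cocompactness to reduce to $p\in A$, at the cost of enlarging $\mathcal B$. The set $p\mathcal Bp^{-1}$ shrinks to the identity as $h(p)\to-\infty$. When $h(p)$ is bounded below, the count is bounded by the volume of $p\mathcal B'p^{-1}$ for a larger fixed set $\mathcal B'$.

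Choose $b\in A_H$ with $h(b)=-\eta\log(1/\delta)$. Here $\eta>0$ is a constant so small that $\Ad b^{-1}$ has norm at most $1/\delta$ on $\fn_H$. If $v$ has small displacement at $x'=pK$, then $(pb)^{-1}v(pb)$ lies in a fixed bounded set. By \eqref{eq:count}, the count in \eqref{eq:reduce} is $\ll\delta^{\eta\beta}e^{\beta h(x')}$, and for small $t$ it vanishes when $h(x')<0$. The second integral is thus $\ll\log^d(1/t)\,T\delta^{\eta\beta}$. Both bounds tend to zero.
\end{proof}

The proof also shows that $\EL$ is finite and that the centralizers of its elements have finite covolume.

We can now evaluate \eqref{eq:trunc}. An element of the third kind lies in the unique rational parabolic subgroup that contains $\gamma^q$. After unfolding, these elements contribute at most a constant times the second integrals of Lemma \ref{lem:cusp}. For the elements of finite order we may replace $Y_T$ by $\Gamma\backslash G$, with an error bounded by the first integrals. For the hyperbolic-elliptic elements we may do so without error, by Lemma \ref{lem:classes}(2). Hence
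\[
\mathrm{Tr}^T(f)=\sum_{[\gamma]\in\HE\cup\EL}\vol(\Gamma_\gamma\backslash G_\gamma)\tr\chi(\gamma)\,O_{\gamma_0}(f_0)\,O_{k_\gamma}(f_t)+o(1).
\]
The sum is finite. By \eqref{eq:local}, it tends to the left side of Theorem \ref{th:trace}.

\subsection{Contribution from Eisenstein series}
The next proposition completes the proof of Theorem \ref{th:trace}.

\begin{proposition}\label{prop:spec}
Let $E$ be arbitrary. For $T\ge T_0(f_0)$, the number $\mathrm{Tr}^T(f_0\otimes f_t)$ does not depend on $T$. It tends to $S(f_0)$ as $t\to0$.
\end{proposition}

\begin{proof}
The space $L^2(\Gamma\backslash G,\chi)$ is the orthogonal sum of the cuspidal subspace and of the spaces $L^2_{\{\xi,w\xi\}}$ generated by incomplete Eisenstein series. The operator $\Lambda^T$ is the identity on cusp forms and commutes with $K_0$. So $\mathrm{Tr}^T(f)$ is the cuspidal trace plus a sum of block traces, one for each pair $\{\xi,w\xi\}$ and each $K_0$-type. This sum converges absolutely, by the Hilbert--Schmidt property and the Cauchy--Schwarz inequality.

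Fix a block. Let $I(z)$ be the sum of the $I(\xi',z)$ over the set $\{\xi,w\xi\}$, compressed to the given $K_0$-type. By \eqref{eq:ms} and Proposition \ref{prop:B},
\begin{equation}\label{eq:zero}
\tr I_H(\xi,ir)(f_t)=0,\qquad\text{and hence}\qquad\tr I(ir)(f)=0 .
\end{equation}
For $T'>T$, the operator $\Lambda^{T'}-\Lambda^T$ projects onto the $N_j$-invariant functions supported in $T<h_j\le T'$. Those of type $\xi$ lie in $L^2_{\{\xi,w\xi\}}$. If $T\ge T_0(f_0)$, only $\Gamma_j$ contributes to the kernel of $\cR(f)$ on this region. So passing from $T$ to $T'$ changes the block trace by $\frac{T'-T}{2\pi}\int\tr I(ir)(f)\,dr$, which is zero.

We may therefore let $T\to\infty$ in each block separately, with $t$ fixed. The residual part tends to its untruncated trace. By the Maass--Selberg relation, the continuous part is
\[
\frac1{4\pi}\int_\R\tr\Bigl[\Bigl(2T-M(ir)^{-1}M'(ir)+\frac{e^{2irT}M(-ir)-e^{-2irT}M(ir)}{2ir}\Bigr)I(ir)(f)\Bigr]dr .
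\]
The first term vanishes by \eqref{eq:zero}. In the second term insert \eqref{eq:factor}. The part containing $J^{-1}J'$ vanishes by \eqref{eq:zero}. For the other part, \eqref{eq:ms} and \eqref{eq:sdet} give
\[
\tr\bigl(B^{-1}B'(\xi,ir)\,I_H(\xi,ir)(f_t)\bigr)=-\sum_\alpha\frac{2c\mu}{r^2+c^2}\,\phi_t\bigl(\varkappa\sqrt{r^2+c^2}\bigr).
\]
The third term tends to $\frac14\tr\bigl(M(0)I(0)(f)\bigr)$, by the Riemann--Lebesgue lemma. This vanishes unless $w\xi\cong\xi$. In that case its sum over the $K_0$-types is
\[
\tfrac12\,\phi_t(0)\,\beta_\xi\bigl(\tr\pi_\xi^+(f_0)-\tr\pi_\xi^-(f_0)\bigr).
\]

Now add all the blocks and the cuspidal trace. We obtain \eqref{eq:S}, with the extra factor $\phi_t(0)$ in the first sum and $\phi_t(\varkappa\sqrt{r^2+c^2})$ in the integrals. Since $|\phi_t|\le1$ and $\phi_t\to1$ pointwise, dominated convergence finishes the proof.
\end{proof}

\section{Selberg type zeta functions}\label{sec:zeta}

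\subsection{Test functions}
For $m\in M_0$ and $u>0$ put $\Delta(m,u):=e^{\rho u}\det(1-\Ad(ma_u)|\bar\fn_0)$. Define a measure on $(0,\infty)$ by
\[
\mathcal G_\sigma(g):=\sum_{[\gamma]\in\HE}
\frac{\Eul(\gamma)\tr\chi(\gamma)\tr\sigma(m_\gamma)\tr\tau(k_\gamma)}{\Delta(m_\gamma,\ell(\gamma))}\,g(\ell(\gamma)).
\]
Then $(Z'/Z)(\rho+z;\sigma)=\mathcal G_\sigma(e^{-zu})$ for large $\RE(z)$. We write $\tilde g(\lambda)=\int g(u)e^{\lambda u}du$.

Let $\pi$ be a representation of $G_0$ of finite length, with character $\Theta_\pi$. The character formula of Hecht--Schmid \cite{HS} gives
\[
\int_{M_0}\Delta(m,u)\,\Theta_\pi(ma_u)\tr\sigma(m)\,dm=\sum_\lambda n_\sigma(\pi,\lambda)\,e^{\lambda u}\qquad(u>0).
\]
The integer $n_\sigma(\pi,\lambda)$ is the Euler characteristic of the generalized $(\lambda-\rho)$-eigenspace of $A_0$ on $(H_*(\bar\fn_0,\pi)\otimes\sigma)^{M_0}$. We use the following standard facts \cite{HS,Kn}.
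\begin{enumerate}
\item[(a)] $n_\sigma(\pi_{\sigma',\lambda'},\lambda)$ is the number of entries equal to $(\sigma^*,\lambda)$ in the list $(\sigma',\lambda')$, $(w\sigma',-\lambda')$.
\item[(b)] If $\pi$ is irreducible and $n_\sigma(\pi,\lambda)\ne0$, then $\pi$ has the infinitesimal character of $\pi_{\sigma^*,\lambda}$. In particular, $\pi$ determines $\lambda^2$.
\item[(c)] Suppose that $\pi\in\hat G_0$ is not of the form $\pi_{\sigma',ir}$ with real $r\ne0$. By the Langlands classification, $\Theta_\pi$ is an integral combination of characters of discrete series, of limits of discrete series, and of $\pi_{\sigma',\lambda'}$ with $\lambda'\in[-\rho,\rho]$. All of these have the infinitesimal character of $\pi$. Consequently $n_\sigma(\pi,\lambda)\neq0$ implies $\lambda\in(-\infty,\rho]$.
\item[(d)] Irreducible representations with bounded infinitesimal character contain one of finitely many $K_0$-types. So only finitely many of them have $\cN(\pi)\neq0$.
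\end{enumerate}

We say that $f_0$ is \emph{attached} to $g\in C_c^\infty(\R)$ if, for all $\sigma'$ and $\lambda$,
\begin{equation}\label{eq:att}
\Theta_{\sigma',\lambda}(f_0)=\mathbf 1_{\sigma'=\sigma^*}\,\tilde g(\lambda)+\mathbf 1_{w\sigma'=\sigma^*}\,\tilde g(-\lambda).
\end{equation}
By Fourier inversion on $M_0A_0$, this is equivalent to
\[
\Delta(m,u)\,O_{ma_u}(f_0)=\tr\sigma(m)\,g(u)+\tr(w\sigma)(m)\,g(-u)\qquad(u>0).
\]
Let $\Xi_\sigma$ be the part of $\Xi$ on which $\sigma_\xi=\sigma^*$, and put $\check g(u)=g(-u)$. For $f_0$ attached to $g$, Theorem \ref{th:trace} reads
\begin{equation}\label{eq:main}
\mathcal G_\sigma(g)+\mathcal G_{w\sigma}(\check g)+\mathcal E(f_0)
=\sum_\pi\cN(\pi)\tr\pi(f_0)+\sum_{\Xi_\sigma}\mu\int_\R g(u)\,e^{i\nu_\xi u-c|u|}\,du,
\end{equation}
where $\mathcal E(f_0)$ is the sum over $\EL$. Here we used Proposition \ref{prop:B}(1). It shows that the two terms of \eqref{eq:att} contribute equally to the sum over $\Xi$. This is what turns the coefficient $\mu/2$ into the integer $\mu$.

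\subsection{Analytic continuation}
Define
\[
Z_{\rm cus}(s;\sigma):=\prod_{\substack{(\xi,\alpha)\in\Xi_\sigma\\0\le\nu_\xi<2\pi/\ell_*}}
\sinh\Bigl(\frac{\ell_*}2(s-\rho+c-i\nu_\xi)\Bigr)^{\mu}.
\]
By Proposition \ref{prop:B}, this product is finite, and it is empty unless $H$ is simple.

\begin{theorem}\label{th:cont}
The function $Z(s;\sigma)$ is meromorphic on $\C$. The order of $Z^*=Z/Z_{\rm cus}$ at $s=\rho+\lambda$ is
\begin{equation}\label{eq:order}
n(\lambda):=\sum_{\pi\in\hat G_0}\cN(\pi)\,n_\sigma(\pi,\lambda).
\end{equation}
It vanishes unless $\lambda\in i\R\cup(-\infty,\rho]$, and $n(ir)=\cN(\pi_{\sigma^*,ir})$ for real $r\ne0$.
\end{theorem}

\begin{proof}
The last sentence follows from (a) and (c). By (b) and (d), the sum \eqref{eq:order} is finite and $n$ has discrete support.

We check that $n(\lambda)$ is an integer. Only the second sum in \eqref{eq:N} needs attention. For $\xi\cong w\xi$, fact (a) shows that $n_\sigma(\pi^+_\xi,\lambda)+n_\sigma(\pi_\xi^-,\lambda)$ is $0$ or $2$. So the difference of these two integers is even, as required.

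Let $g\in C_c^\infty(0,\infty)$. Choose $\omega\in C_c^\infty(G_0/M_0A_0)$ of integral one, and put
\[
f_0(x\,ma_u\,x^{-1}):=\omega(x)\tr\sigma(m)\,g(u)/\Delta(m,u)\qquad(u>0),
\]
with $f_0=0$ on all other elements. Conjugation identifies $G_0\times_{M_0A_0}M_0A_0^+$ with an open subset of $G_0$, with Jacobian $\Delta^2$. So $f_0\in C_c^\infty(G_0)$ is attached to $g$. It satisfies $\mathcal E(f_0)=0$ and $\tr\pi(f_0)=\sum_\lambda n_\sigma(\pi,\lambda)\tilde g(\lambda)$. Thus \eqref{eq:main} becomes
\begin{equation}\label{eq:lef}
\mathcal G_\sigma(g)=\sum_\lambda n(\lambda)\,\tilde g(\lambda)+\sum_{\Xi_\sigma}\mu\,\tilde g(i\nu_\xi-c)
=:\sum_\lambda n'(\lambda)\,\tilde g(\lambda),
\end{equation}
with integers $n'(\lambda)$.

Apart from the real $\lambda<-\rho$, the points in \eqref{eq:lef} lie on finitely many vertical lines. Counted with weight $|n'(\lambda)|$, their number grows polynomially. A representation with an exponent $\lambda<-\rho$ has no other exponent, by (b) and (c). Apply the absolute convergence of \eqref{eq:S} to a function $g\ge0$ supported in $(0,\epsilon)$. This gives $\sum_{\lambda<-\rho}|n(\lambda)|e^{\epsilon\lambda}<\infty$ for every $\epsilon>0$.

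Choose $\epsilon$ so that every $\ell(\gamma)$ exceeds $2\epsilon$. Let $\eta$ be smooth, equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$. For large $\RE(z)$, apply \eqref{eq:lef} to $g(u)=\eta(u)e^{-zu}\psi(u/R)$ and let $R\to\infty$. The bounds just obtained justify the limit. After an integration by parts we find
\[
\frac{Z'}{Z}(\rho+z;\sigma)=\sum_\lambda\frac{n'(\lambda)}{z-\lambda}\int_\epsilon^{2\epsilon}\eta'(u)\,e^{(\lambda-z)u}\,du .
\]
By the same bounds, this series converges normally on $\C$ away from its poles. The poles are simple, and the residue at $\lambda$ is the integer $n'(\lambda)$. So $Z$ is meromorphic. Finally, $n'-n$ is the divisor of $Z_{\rm cus}(\rho+\lambda;\sigma)$.
\end{proof}

\subsection{Functional equation}
We need the Fourier transform of the orbital integral of an elliptic element $\gamma_0\in G_0$. Up to a combination of characters of discrete series and their limits, it has the form
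\[
O_{\gamma_0}(f_0)\equiv\frac1{4\pi}\sum_{\sigma'\in\hat M_0}\int_\R\Phi_{\gamma_0}(\sigma',ir)\,\Theta_{\sigma',ir}(f_0)\,dr .
\]
The elementary function $\Phi_{\gamma_0}(\sigma',\lambda)=\Phi_{\gamma_0}(w\sigma',-\lambda)$ is meromorphic in $\lambda$. On $i\R$ it is regular and of polynomial growth. For regular $\gamma_0$ this is the theorem of Sally--Warner \cite{SW}. The other cases follow by differentiation, from Harish-Chandra's limit formula. If $G_0$ has no compact Cartan subgroup, the limit formula is applied on $M_0A_0$, and $\Phi_{\gamma_0}$ is a polynomial. Put
\begin{equation}\label{eq:Phi}
\Phi(\sigma',\lambda):=\sum_{[\gamma]\in\EL}\Eul(\gamma)\tr\chi(\gamma)\tr\tau(k_\gamma)\,\Phi_{\gamma_0}(\sigma',\lambda).
\end{equation}

\begin{theorem}\label{th:fe}
We have
\begin{equation}\label{eq:fe}
\frac{Z^{*\prime}}{Z^*}(\rho+\lambda;\sigma)+\frac{Z^{*\prime}}{Z^*}(\rho-\lambda;w\sigma)=-\Phi(\sigma^*,\lambda).
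\end{equation}
Consequently Theorem \ref{th:C} holds, with $C=(-1)^{n(0)}$ if $w\sigma\cong\sigma$.
\end{theorem}

\begin{proof}
Let $g\in C_c^\infty(\R)$. The invariant Paley--Wiener theorem \cite{CD} provides an $f_0$ attached to $g$, with trace zero on the discrete series and equal traces on the two constituents of each reducible $\pi_{\sigma',0}$. By (c) and (d), the representations other than the $\pi_{\sigma',ir}$ with $r\neq0$ contribute to \eqref{eq:main} a finite combination of values of $\tilde g$. The points and coefficients do not depend on $g$. The same holds for the discrete part of $\mathcal E(f_0)$.

Consider the distribution $W(g):=\mathcal G_\sigma(g)+\mathcal G_{w\sigma}(\check g)$ on $\R$. By \eqref{eq:main}, $W=W_1+W_2$, where $W_1$ is a finite sum of exponentials and $W_2$ is tempered. Outside a discrete set of $r$, the Fourier transform $\int W_2(u)e^{-iru}du$ equals
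\begin{equation}\label{eq:hat}
-\Phi(\sigma^*,ir)+\sum_{\Xi_\sigma}\frac{2c\mu}{(r-\nu_\xi)^2+c^2}.
\end{equation}

Take $\eta$ as in the previous proof. The Laplace transform of $\eta W$ is $(Z'/Z)(\rho+z;\sigma)$, and that of $(1-\eta)W$ is $(Z'/Z)(\rho-z;w\sigma)$. The meromorphically continued transforms of $\eta W_1$ and $(1-\eta)W_1$ add up to zero. The transforms of $\eta W_2$ and $(1-\eta)W_2$ converge for $\RE(z)>0$ and $\RE(z)<0$ respectively. Their boundary values on $i\R$ add up to the Fourier transform of $W_2$. Hence
\[
\frac{Z'}Z(\rho+ir;\sigma)+\frac{Z'}Z(\rho-ir;w\sigma)
\]
equals \eqref{eq:hat} on some interval.

By Proposition \ref{prop:B}(1) and the partial fraction expansion of $\coth$, the sum in \eqref{eq:hat} is the same expression with $Z_{\rm cus}$ in place of $Z$. So \eqref{eq:fe} holds on an interval of $i\R$, and hence everywhere. Integrating gives Theorem \ref{th:C}. When $w\sigma\cong\sigma$, the constant is found by letting $s\to\rho$.
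\end{proof}

\section{Selberg type zeta functions for Hilbert modular varieties}

\subsection{Zeta functions of a single weight}
Let $G_0=\PSL(2,\R)$ and $H=\PSL(2,\R)^n$, with curvature $-1$ in each factor. Then $\rho=1/2$ and $M_0=1$. Put
\[
k(\theta)=\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix},\qquad
\mathsf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
If $\gamma\ne1$ and $\gamma_H$ is elliptic, write $k_\gamma=(k(\theta_1),\dots,k(\theta_n))$. The group $\Gamma$ injects into each factor. So no $e^{i\theta_j}$ equals $1$, and the centralizer of $\gamma$ is cyclic. For $\tau=e^{i\bk\cdot\theta}$ with $\bk\in\Z^n$, Definition \ref{def:Z} becomes
\[
Z_\bk(s)=\prod_p\prod_{l\ge0}\det\bigl(1-\chi(p)\,e^{i\bk\cdot\theta(p)}N(p)^{-s-l}\bigr).
\]
Here $p$ runs over the primitive classes in $\HE$, and $N(p)=e^{\ell(p)}$.

\begin{definition}
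For $\ba\in(\Z\setminus0)^n$ and large $\RE(s)$, put
\[
Q_\ba(\gamma):=\prod_{j=1}^n\frac{e^{ia_j\theta_j}}{1-e^{i\sgn(a_j)\theta_j}},\qquad
\cZ(s;\ba):=\exp\Bigl(-\sum_p\sum_{l\ge1}\frac{\tr\chi(p^l)\,Q_\ba(p^l)}{l}\,\frac{N(p)^{-ls}}{1-N(p)^{-l}}\Bigr).
\]
\end{definition}

The weights $Q_\ba$ are those of the hybrid trace formula \cite{Ke}. The number $1-e^{i\theta_j}$ is a non-zero algebraic integer of bounded degree, and its conjugates have modulus at most $1+N(\gamma)$. So $Q_\ba(\gamma)\ll N(\gamma)^{O(1)}$, and the series converges.

Put $\epsilon(k,a)=1$ if $a=k$, $\epsilon(k,a)=-1$ if $a=k+\sgn a$, and $\epsilon(k,a)=0$ otherwise. For $n=1$ one checks directly that $\sum_{a\neq0}\epsilon(k,a)Q_a=e^{ik\theta}$. Taking products gives
\begin{equation}\label{eq:split}
Z_\bk(s)=\prod_\ba\cZ(s;\ba)^{\epsilon(k_1,a_1)\cdots\epsilon(k_n,a_n)},
\end{equation}
with $2^n$ non-trivial factors.

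Let $\mathcal M_\ba$ be the space of functions in the discrete spectrum of $L^2(\Gamma\backslash G,\chi)$ with the following properties. They are right $K_0$-invariant, they transform under $K_H$ by $e^{-i\ba\cdot\theta}$, and they have Laplace eigenvalue $|a_j|(1-|a_j|)$ in the $j$-th variable for $1\le j\le n$. The Laplacian $\Delta_0$ of $X_0$ acts on $\mathcal M_\ba$. For $n=1$ and $a=m/2>0$, this is the space $\operatorname{Ker}(\Lambda_m^{(2)})$ of \cite{G1}.

\subsection{The local factors}
The identity factor is
\[
\cZ_{\rm id}(s):=\bigl(\Gamma_2(s)\Gamma_2(s+1)\bigr)^{v_\ba/2\pi},\qquad
v_\ba:=\dim V\cdot\vol(\Gamma\backslash X)\prod_{j=1}^n\frac{2|a_j|-1}{4\pi},
\]
where $\Gamma_2$ is the double gamma function \cite{KK}.

For each elliptic point of $\Gamma\backslash X$, let $\nu$ be the order of its stabilizer. Let $\zeta$ be the generator with $\zeta_0$ conjugate to $k(2\pi/\nu)$. Put
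\[
\cZ_{\rm ell}(s):=\prod_\zeta\prod_{l=0}^{\nu-1}\Gamma\Bigl(\frac{s+l}\nu\Bigr)^{-e_l},\qquad
e_l:=\frac1\nu\sum_{j=1}^{\nu-1}\tr\chi(\zeta^j)\,Q_\ba(\zeta^j)\,\frac{\sin((2l+1)\pi j/\nu)}{\sin(\pi j/\nu)}.
\]
Both factors are holomorphic and non-zero on $\RE(s)>0$.

Move the $j$-th cusp to $\infty$. Let $\mathcal L_j\subset\R^{n+1}$ be its lattice of translations and $\mathcal U_j$ its group of multipliers. Consider the $L$-series of Shimizu's type \cite{Sh}
\[
L_j(z):=\sum_{\omega\in(\mathcal L_j\setminus0)/\mathcal U_j}\frac{\tr\chi(\mathsf n(\omega))\,\sgn(\omega_1\cdots\omega_n)}{|\omega_0\omega_1\cdots\omega_n|^{z}}.
\]
We shall see that it is regular at $z=1$. Put
\[
b_\ba:=\frac{\sgn(a_1\cdots a_n)}{2\,(2\pi i)^n}\sum_{j=1}^\kappa\vol(\R^{n+1}/\mathcal L_j)\,L_j(1).
\]

Finally, put $\cZ_{\rm cus}=1$ if $n\ge2$. If $n=1$, choose $\eta_j\in\Gamma_j$ mapping to a generator of $\mathcal U_j$, with multiplier $e^{\ell_j}>1$ on $X_0$. Put
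\[
\cZ_{\rm cus}(s):=\prod_{j=1}^\kappa\det\Bigl(e^{\ell_j(s+|a|-1)/2}-\chi(\eta_j)\,e^{-\ell_j(s+|a|-1)/2}\;\Big|\;V^{\Gamma\cap N_j}\Bigr).
\]

\subsection{Analytic continuation and functional equation}

\begin{theorem}\label{th:hilbert}
The function $\cZ(s;\ba)$ and its completion
\[
\hat\cZ(s;\ba):=\cZ(s;\ba)\,\cZ_{\rm id}(s)\,\cZ_{\rm ell}(s)\,e^{b_\ba s}\,\cZ_{\rm cus}(s)^{-1}
\]
extend meromorphically to $\C$, and $\hat\cZ(s;\ba)=\hat\cZ(1-s;\ba)$.
\begin{enumerate}
\item At $s\ne0,1$, the order of $\hat\cZ(s;\ba)$ is the multiplicity of $s(1-s)$ as an eigenvalue of $\Delta_0$ on $\mathcal M_\ba$. At $s=1/2$ this multiplicity is doubled.
\item At $s=0$ and $s=1$, the order is $(-1)^n\dim V^\Gamma$ if all $|a_j|=1$, and zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Take for $E$ the graded tensor product of the modules with even part $e^{ia_j\theta}$ and odd part $e^{i(a_j-\sgn a_j)\theta}$. Its Dirac operator is built from the Maass operators. Proposition \ref{prop:spec} applies to this $E$. We evaluate each term.

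$\bullet$ \emph{Discrete spectrum.} In the $j$-th factor, the index is $1$ on the discrete series with extreme weight $e^{-ia_j\theta}$. It is $-1$ on the trivial representation if $|a_j|=1$, and zero in all other cases. Since $\Gamma$ is irreducible, a constituent of $L^2(\Gamma\backslash G,\chi)$ with one trivial factor is trivial. All $\beta_\xi$ vanish, because the unitary principal series of $H$ are irreducible and have index zero. So for non-trivial spherical $\pi$, the number $\cN(\pi)$ is the multiplicity of the corresponding eigenvalue on $\mathcal M_\ba$. For trivial $\pi$ it is the number in (2).

$\bullet$ \emph{Eisenstein series.} The set $\Xi$ is empty if $n\ge2$. If $n=1$, the Maass operator acts on the principal series by a multiple of $z-(|a|-\frac12)$. So $c=|a|-\frac12$ and $\mu=m_\xi$. The $\nu_\xi$ are the real numbers for which $e^{i\nu\ell_j}$ is an eigenvalue of $\chi(\eta_j)$ on $V^{\Gamma\cap N_j}$. So the factor $Z_{\rm cus}$ of Section \ref{sec:zeta} is a constant times $\cZ_{\rm cus}$.

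$\bullet$ \emph{Semisimple classes.} The local index theorem now gives $f_t(1)\to\prod_j(2|a_j|-1)/4\pi$. For $\gamma\ne1$ it gives
\[
O_{k_\gamma}(f_t)\to\str(k_\gamma|E)/\det(1-k_\gamma|\fp)=Q_\ba(\gamma).
\]
The groups $\Gamma_j$ are torsion-free, so the truncation does not affect the classes with $\gamma\neq1$. For the identity, $\vol(Y_T)\to\vol(\Gamma\backslash G)$.

By Lemma \ref{lem:classes}, only the parabolic elements remain. They do not contribute for the test functions used in the proof of Theorem \ref{th:cont}. That proof therefore shows that $\cZ(s;\ba)$ is meromorphic. The discrete series of $G_0$ have only negative exponents. The trivial representation has $\Delta\Theta=e^{u/2}-e^{-u/2}$. Together with (a), this shows that the orders in $\RE(s)\ge1/2$ are as stated.

$\bullet$ \emph{Parabolic classes.} Let $f_0$ be bi-$K_0$-invariant. Write $|y|=y_0\cdots y_n$ for $y\in\R_+^{n+1}$. The parabolic elements at the $j$-th cusp contribute
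\begin{equation}\label{eq:par}
\vol(\R^{n+1}/\mathcal L_j)\int_{\mathcal U_j\backslash\{|y|\le e^T\}}\ \sum_{0\ne\omega\in\mathcal L_j}\tr\chi(\mathsf n(\omega))\,f(\mathsf n(\omega/y))\,\frac{dy}{|y|^2}
\end{equation}
to \eqref{eq:trunc}. In one factor, $\mathsf n(x)=\exp(Y)k(\theta)$ with $|Y|=|x|+O(x^3)$ and $\theta=-x+O(x^3)$. The leading term of the heat kernel gives
\[
f_t(\mathsf n(x_1),\dots,\mathsf n(x_n))=\prod_{l=1}^n\frac{\sgn(a_l)\,x_l}{4\pi i\,t}\,e^{-x_l^2/4t}+O\bigl(t^{-(n-1)/2}\bigr).
\]
As in \eqref{eq:count}, there are $O(\delta^n|y|)$ vectors $\omega\neq0$ with $\omega_0\ll y_0$ and $\omega_l\ll\delta y_l$ for $l\geq1$. So the error term contributes $O(t^{-(n-1)/2}\delta^nT)=o(1)$ to \eqref{eq:par}. The same count on dyadic boxes shows that the Gaussian tails outside the support of $f_t$ contribute $o(1)$.

In the main term, replace $y_l$ by $y_l/\sqrt t$ for $l\ge1$. The result is \eqref{eq:par} with the range $|y|\le t^{n/2}e^T$, and with $f(\mathsf n(x))$ replaced by
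\[
\Psi(x):=f_0(\mathsf n(x_0))\prod_{l=1}^n\frac{\sgn(a_l)\,x_l}{4\pi i}\,e^{-x_l^2/4}.
\]
Note that $t^{n/2}e^T\to\infty$. The function $\Psi$ is odd in $x_1$, and $\tr\chi(\mathsf n(\omega))$ is periodic in $\omega$. By Poisson summation, the sum over $\omega$ decays rapidly as $|y|\to\infty$. It also decays rapidly as $|y|\to0$.

So the complete integral, with a factor $|y|^{-z}$ inserted, is entire in $z$. For $\RE(z)>0$ it unfolds to $L_j(1+z)\int_{\R_+^{n+1}}\Psi(x)|x|^z\,dx$. Thus $L_j$ is regular at $1$. Since $\int_0^\infty xe^{-x^2/4}dx=2$, the total parabolic contribution tends to
\[
b_\ba\int_\R f_0(\mathsf n(x))\,dx=\frac{b_\ba}{2\pi}\int_\R\Theta_{1,ir}(f_0)\,dr .
\]

$\bullet$ \emph{Conclusion.} The proof of Theorem \ref{th:fe} now applies, with bi-$K_0$-invariant $f_0$. Using the classical identity and elliptic transforms \cite{He}, we obtain \eqref{eq:fe} for $\cZ/\cZ_{\rm cus}$, with
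\[
\Phi(\lambda)=-v_\ba\,\lambda\tan\pi\lambda+2b_\ba
+\sum_\zeta\sum_{j=1}^{\nu-1}\frac{\pi\tr\chi(\zeta^j)\,Q_\ba(\zeta^j)}{\nu\sin(\pi j/\nu)}\,\frac{\cos(\pi\lambda(1-2j/\nu))}{\cos\pi\lambda}.
\]
For a function $g$, write $g^\sharp(s)=(g'/g)(s)+(g'/g)(1-s)$. The differential equation of the double sine function \cite{KK} gives $\cZ_{\rm id}^\sharp(s)=v_\ba(s-\frac12)\cot\pi s$. This is the first term of $\Phi(s-\frac12)$. The factor $e^{b_\ba s}$ gives the second term.

Since $e_{\nu-1-l}=-e_l$, the reflection formula gives
\[
\cZ_{\rm ell}^\sharp(s)=\sum_\zeta\frac\pi\nu\sum_{l=0}^{\nu-1}e_l\cot\frac{\pi(s+l)}\nu .
\]
This function and the third term of $\Phi(s-\frac12)$ are both periodic, and both vanish as $|\IM(s)|\to\infty$. Both have only simple poles, with residue $\sum_\zeta e_l$ at each integer $s=-l$. So they are equal.

Hence $\hat\cZ^\sharp=0$ on $0<\RE(s)<1$. The order of $\hat\cZ$ at $1/2$ is even, so $\hat\cZ(s;\ba)=\hat\cZ(1-s;\ba)$ there. This identity continues $\hat\cZ$ to $\C$ and gives the rest of its divisor.
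\end{proof}

The trivial zeros and poles of $\cZ(s;\ba)$ can now be read off from the local factors. By \eqref{eq:split}, the same is true for $Z_\bk$, which also inherits a symmetric functional equation. In the product \eqref{eq:split} the numbers $b_\ba$ cancel, in agreement with Theorem \ref{th:C}.

To compare with \cite{G1}, take $\Gamma=\PSL(2,\mathcal O_F)$ with $F$ real quadratic of class number one, and $\chi=1$. Then $b_a=0$ and $\ell_1=2\log\varepsilon$, where $\varepsilon$ is the fundamental unit. Gon's function $Z_K(s;m)$ equals $\cZ(s;\frac m2)/\cZ(s;\frac m2-1)$ for $m\ge4$, and $\cZ(s;1)\cZ(s;-1)$ for $m=2$. Theorem \ref{th:hilbert} returns his completed functions. The function $\cZ(s;1)$ is the square root studied in \cite{G2}.

\section{Ruelle type zeta functions and applications}\label{sec:ruelle}

We return to general $G_0\times H$. The \emph{Ruelle type zeta function} $R(s;\sigma)$ is defined by the formula of Definition \ref{def:Z} with the determinant omitted.

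\begin{theorem}\label{th:all}
For arbitrary finite-dimensional $\sigma$, $\tau$ and $\chi$, the series defining $Z(s;\sigma)$ and $R(s;\sigma)$ converge for large $\RE(s)$. Both functions extend meromorphically to $\C$.
\end{theorem}

\begin{proof}
Neither function changes if we replace $G$ by a finite cover and $\Gamma$ by its preimage. Indeed, the number of elements is multiplied by the degree of the cover, and the covolumes are divided by it. So we may assume that $G$ has simply connected complexification.

By superrigidity \cite[Chapter VIII]{Ma}, $\chi$ is then a direct sum of representations $\Pi|_\Gamma\otimes\chi'$. Here $\Pi$ is a continuous finite-dimensional representation of $G$, and $\chi'$ is unitary. Restricting $\Pi$ to $M_0A_0\times K_H$ writes $\tr\Pi(\gamma)$ as a finite sum of terms $\tr\sigma'(m_\gamma)\,e^{\lambda\ell(\gamma)}\tr\tau'(k_\gamma)$. Hence $Z$ is a finite product of translates of functions covered by Theorem \ref{th:cont}.

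Finally, $\det(1-g|\bar\fn_0)=\sum_j(-1)^j\tr(g|\bigwedge^j\bar\fn_0)$. In the same way, this expresses $R$ as a finite alternating product of translates of functions $Z$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be an irreducible lattice in $\PSL(2,\R)^{n+1}$, $n\ge1$. The product $\prod_p(1-N(p)^{-s})^{-1}$ converges for $\RE(s)>1$ and is meromorphic on $\C$. Its only zero or pole in $\RE(s)\ge1$ is a pole of order $2^n$ at $s=1$. Consequently
\[
\#\{p:N(p)\le x\}\sim2^n\,x/\log x\qquad(x\to\infty).
\]
\end{corollary}

\begin{proof}
The product is $Z_{\mathbf 0}(s+1)/Z_{\mathbf 0}(s)$, with $\chi=1$. Its divisor in $\RE(s)\geq1$ is given by \eqref{eq:split} and Theorem \ref{th:hilbert}. Its logarithm is a Dirichlet series with positive coefficients. So Landau's theorem gives the convergence, and the Wiener--Ikehara theorem gives the count.
\end{proof}

For cocompact lattices and for the groups $\PSL(2,\mathcal O_F)$ treated in \cite{Ke} and \cite{G1}, this count was already known, with an error term.

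\end{document}
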